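\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Second order characterization of h-convex functions]
{A short proof of the second order characterization of h-convex functions
in stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnani and Scienza proved that an h-convex function on a stratified group
admits a second order expansion at a point exactly when its horizontal
gradient is differentiable there in an extended sense. We give a short proof
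of this theorem and of its accompanying formulas, in groups of any step.
The tools are convexity in one variable and the inverse function theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of convex functions on stratified groups began with the papers of
Danielli, Garofalo and Nhieu \cite{DGN} and of Lu, Manfredi and Stroffolini
\cite{LMS}. A function $u$ on an open subset $\Omega$ of a stratified group
$\G=H_1\oplus\cdots\oplus H_\iota$ is \emph{h-convex} when it is convex along
each horizontal segment lying in $\Omega$. As in \cite{MS}, we include
measurability in this notion, so that the horizontal gradient $\nabla_Hu$
exists almost everywhere. Our notation is explained in Section~\ref{S2}.

In Euclidean space, the theorem of Busemann, Feller and Aleksandrov
\cite{BF}, \cite{Al} has two forms. At almost every point a convex function
has a second order Taylor expansion, and at almost every point its gradient is
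differentiable. Rockafellar \cite[Theorem 2.8]{Ro} compared these two
properties at a single point. The first form of the theorem holds for h-convex
functions in two step groups, \cite{GM}, \cite{DGNT}. The pointwise comparison
was carried over to all stratified groups by Magnani and Scienza \cite{MS}, and
our purpose is to give a simpler proof of their result.

The two properties are the following. The function $u$ has a
\emph{second order h-expansion} at $x\in\Omega$ if
\begin{equation}\label{exp}
u(xw)=P_x(w)+o(\|w\|^2)\qquad\text{as }w\to0
\end{equation}
for some polynomial $P_x$ of homogeneous degree at most two. It is
\emph{twice h-differentiable} at $x$ if it is h-differentiable at $x$ and, for
some h-linear map $A_x:\G\to H_1$,
\begin{equation}\label{dif}
\omega(r):=\operatorname*{ess\,sup}_{\|w\|<r}
\frac{|\nabla_Hu(xw)-\nabla_Hu(x)-A_xw|}{\|w\|}\longrightarrow0
\qquad\text{as }r\to0^+.
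\end{equation}
One calls $A_x$ the h-differential of $\nabla_Hu$ at $x$ in the extended sense.

\begin{teo}[Magnani and Scienza, {\cite[Theorem 1.1]{MS}}]\label{main}
An h-convex function $u:\Omega\to\R$ has a second order h-expansion at
$x\in\Omega$ if and only if it is twice h-differentiable at $x$. When this
happens, the following also hold.
\begin{enumerate}
\item The derivatives $X_lu(x)$, $m_1<l\le m_2$, along the second layer exist.
They form the vector $\nabla_{V_2}u(x)=\sum_{l=m_1+1}^{m_2}X_lu(x)\,e_l$.
\item The polynomial in \eqref{exp} is
\[
P_x(w)=u(x)+\lan\nabla_Hu(x)+\nabla_{V_2}u(x),w\ran
+\tfrac12\lan\nabla_H^2P_x\,w,w\ran .
\]
\item The horizontal Hessian $\nabla^2_HP_x$ is nonnegative. For
$1\le i,j\le m_1$ we have $X_iX_jP_x=(A_x)^i_j$ and
\[
(\nabla_H^2P_x)_{ij}=(A_x)^i_j-\sum_{l=m_1+1}^{m_2}a^{li}_j\,X_lu(x),
\]
where the constants $a^{li}_j$ are those of \eqref{Xj}.
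\end{enumerate}
\end{teo}

The only earlier proof we know is that of \cite{MS}; our comments and numbering
refer to its arXiv version. It rests on a nonsmooth calculus built for the
purpose. The h-subdifferential is identified with the closed convex hull of the
reachable gradients, by the Hahn--Banach theorem and a semidirect splitting of
Haar measure, and it is shown to be stable under uniform convergence. Smooth
approximation then gives a mean value theorem for $\lambda$-subdifferentials,
and h-differentiability is characterized by uniqueness of the h-subgradient.
We need none of these results.

To pass from \eqref{exp} to \eqref{dif}, we test the supporting inequality at
$xw$ on horizontal increments of length $\ep\|w\|$. This is a Euclidean
argument, found in Azagra, Cappello and Haj\l asz \cite[Section 5]{ACH}, which
turns out to need only horizontal increments.

In the opposite direction, the polynomial $P_x$ has to be produced. The proof in
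\cite{MS} starts from a polynomial with horizontal gradient
$\nabla_Hu(x)+A_xw$. The remark quoted there, \cite[Remark 2.1]{MS}, shows that
there is at most one such polynomial up to a constant. Its existence is a
restriction on $A_x$: already in $\R^2$, the rotation by a right angle is not a
gradient. We obtain the polynomial and the remainder estimate together, from
two elementary lemmas.

\begin{lem}[Integration along segments]\label{segment}
Let $v$ be h-convex on an open set $U\subset\G$, let $A:\G\to H_1$ be h-linear
and let $\ep\ge0$. Assume that, for all $z$ in a dense subset of $U$, the
function $v$ is h-differentiable at $z$ and $|\nabla_Hv(z)-Az|\le\ep$. Then
every horizontal segment $y\cdot[0,h]\subset U$ satisfies
\begin{equation}\label{seg}
\big|v(yh)-v(y)-\lan Ay+\tfrac12Ah,h\ran\big|\le\ep|h|.
\end{equation}
\end{lem}

\begin{lem}[Smooth horizontal factorization]\label{factor}
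There are an open neighbourhood $W$ of $0\in\G$ and smooth maps
$h_1,\dots,h_N:W\to H_1$ such that $w=h_1(w)\cdots h_N(w)$ for all $w\in W$.
\end{lem}

Summing \eqref{seg} over these factors shows that the second order difference
quotients of $u$ converge uniformly near $0$ to an explicit \emph{smooth}
function. A limit of such quotients is homogeneous of degree two, and a smooth
homogeneous function is a polynomial. This gives \eqref{exp}.

The ingredients have a history. The difference quotients come from \cite{Ro};
in \cite{MS} they serve for the other implication. Splitting an increment into
horizontal ones is Pansu's device \cite{Pa}, also used in \cite{MS}.
Lemma~\ref{factor} is a smooth form of the classical fact that $H_1$ generates
$\G$, see \cite[Lemma 1.40]{FS}, and we prove it by the usual argument behind
the orbit theorem \cite{Su}. Montanari and Morbidelli \cite{MM} have applied
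submersion properties of such products to other questions of convexity and
differentiability. What we add is the observation that smoothness of the
factors forces the limit to be a polynomial.

\section{Basic notions}\label{S2}

We identify $\G$ with its Lie algebra through the exponential map. Thus
$\G=H_1\oplus\cdots\oplus H_\iota$, with $[H_1,H_j]=H_{j+1}$ and
$H_{\iota+1}=\{0\}$, and the product is given by the
Baker--Campbell--Hausdorff formula. The unit is $0$, the inverse of $w$ is $-w$,
and $t\mapsto tw$ is a one-parameter subgroup. We fix a scalar product making
the layers orthogonal, with norm $|\cdot|$ and projections $\pi_j:\G\to H_j$.
Then
\begin{equation}\label{bch}
\pi_1(wz)=\pi_1w+\pi_1z,\qquad
\pi_2(wz)=\pi_2w+\pi_2z+\tfrac12[\pi_1w,\pi_1z].
\end{equation}
The dilations $\delta_\tau w=\sum_j\tau^j\pi_jw$, $\tau>0$, are automorphisms.
Dilations and translations preserve Lebesgue null sets.

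Let $d$ be a homogeneous distance, that is, a continuous left invariant distance
that $\delta_\tau$ multiplies by $\tau$. Set $\|w\|=d(0,w)$ and
$B_r=\{\|w\|<r\}$. We have $\|wz\|\le\|w\|+\|z\|$. By homogeneity and
compactness, there is $\kappa\ge1$ with
\begin{equation}\label{norm}
\kappa^{-1}\|w\|\le\sum_j|\pi_jw|^{1/j}\le\kappa\|w\|.
\end{equation}

Let $e_1,\dots,e_n$ be an orthonormal basis such that $e_1,\dots,e_{m_1}$ span
$H_1$ and $e_{m_1+1},\dots,e_{m_2}$ span $H_2$. The corresponding left invariant
vector fields are $X_jf(w)=\frac{d}{dt}f(w(te_j))|_{t=0}$. For $j\le m_1$,
formula \eqref{bch} gives
\begin{equation}\label{Xj}
X_j=\partial_j+\sum_{l=m_1+1}^{m_2}\sum_{i=1}^{m_1}a^{li}_j\,w_i\,\partial_l
+\sum_{l>m_2}a^l_j(w)\,\partial_l,
\qquad a^{li}_j=\tfrac12\lan[e_i,e_j],e_l\ran ,
\end{equation}
with suitable polynomials $a^l_j$. A linear map $A$ on $\G$ is \emph{h-linear}
if $A=A\circ\pi_1$. In that case $A(wz)=Aw+Az$ and $A\delta_\tau w=\tau Aw$. If
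$A$ takes values in $H_1$, we write $A^i_j=\lan Ae_i,e_j\ran$.

\begin{defin}
For $h\in H_1$, the set $y\cdot[0,h]=\{y(th):0\le t\le1\}$ is a
\emph{horizontal segment}. A measurable function $u:\Omega\to\R$ is
\emph{h-convex} if $t\mapsto u(y(th))$ is convex on $[0,1]$ whenever
$y\cdot[0,h]\subset\Omega$.
\end{defin}

\begin{defin}
The function $u$ is \emph{h-differentiable} at $y$ if there is a vector
$\nabla_Hu(y)\in H_1$ with $u(yz)=u(y)+\lan\nabla_Hu(y),z\ran+o(\|z\|)$. The
\emph{h-subdifferential} $\partial_Hu(y)$ consists of all $\xi\in H_1$ such that
\begin{equation}\label{sub}
u(yh)\ge u(y)+\lan\xi,h\ran\qquad\text{whenever }y\cdot[0,h]\subset\Omega .
\end{equation}
\end{defin}

A convex function of one variable lies above its tangent lines. Hence, for
h-convex $u$, we have $\nabla_Hu(y)\in\partial_Hu(y)$ at each point of
h-differentiability.

We quote two results, which are needed already to give a meaning to
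\eqref{dif}. First, every measurable h-convex function is locally Lipschitz with
respect to $d$, by Rickly \cite{Ri}. Second, every locally Lipschitz real
function on an open subset of $\G$ is h-differentiable almost everywhere, by
Pansu \cite{Pa}.

The polynomials of homogeneous degree at most two are the functions
\begin{equation}\label{P}
P(w)=c+\lan p,w\ran+\lan q,w\ran+\tfrac12\lan Sw,w\ran,
\end{equation}
where $c\in\R$, $p\in H_1$, $q\in H_2$, and $S:\G\to H_1$ is h-linear and
symmetric on $H_1$. Define an h-linear map $A_P:\G\to H_1$ by
\[
\lan A_Pw,h\ran=\lan Sw,h\ran+\tfrac12\lan q,[\pi_1w,h]\ran,\qquad h\in H_1.
\]
Inserting \eqref{bch} into \eqref{P}, we get
\begin{equation}\label{Pwh}
P(wh)=P(w)+\lan p+A_Pw,h\ran+\tfrac12\lan Sh,h\ran,\qquad w\in\G,\ h\in H_1.
\end{equation}
Thus $X_jP(w)=\lan p+A_Pw,e_j\ran$ for $j\le m_1$, and therefore
\begin{equation}\label{XXP}
X_iX_jP=(A_P)^i_j=S^i_j+\sum_{l=m_1+1}^{m_2}a^{li}_j\,q_l,
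\qquad 1\le i,j\le m_1 .
\end{equation}
Since $a^{li}_j=-a^{lj}_i$, the \emph{horizontal Hessian}
$(\nabla_H^2P)_{ij}=\frac12(X_iX_jP+X_jX_iP)$ is the matrix of $S$. We identify
it with $S$.

\section{Properties of horizontal segments}\label{S3}

\begin{proof}[Proof of Lemma~\ref{segment}]
For every horizontal segment $z\cdot[0,k]\subset U$ we have
\[
v(zk)-v(z)\ge\lan Az,k\ran-\ep|k|.
\]
When $z$ belongs to the given dense set, this follows from \eqref{sub}. For
fixed $k$, the condition $z\cdot[0,k]\subset U$ is open in $z$ and both sides
are continuous in $z$, so the inequality holds in general.

The function $g(t)=v(y(th))$ is convex near $[0,1]$, hence absolutely continuous
on $[0,1]$. Taking $z=y(th)$ and $k=sh$, with $s$ small and of either sign, we
find
\[
g(t+s)-g(t)\ge s\lan Ay+tAh,h\ran-\ep|s||h|.
\]
Divide by $s$ and let $s\to0^\pm$. Wherever $g'(t)$ exists, we obtain
\begin{equation}\label{gprime}
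\big|g'(t)-\lan Ay+tAh,h\ran\big|\le\ep|h|.
\end{equation}
Integration over $[0,1]$ gives \eqref{seg}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{factor}]
The finite products of elements of $H_1$ form a subgroup $\Gamma$. In our
coordinates, conjugation by $g$ is the linear map $\Ad_g$. Let $E$ be the linear
span of the vectors $gbg^{-1}$, with $g\in\Gamma$ and $b\in H_1$. It contains
$H_1$ and is invariant under $\Ad_{th}$ for $h\in H_1$ and $t\in\R$.
Differentiating at $t=0$ gives $[H_1,E]\subset E$, so that $E=\G$.

Choose a basis of $\G$ of the form $z_k=g_kb_kg_k^{-1}$, $k=1,\dots,n$, with
$g_k\in\Gamma$ and $b_k\in H_1$. The map $t\mapsto(t_1z_1)\cdots(t_nz_n)$ from
$\R^n$ to $\G$ has partial derivatives $z_1,\dots,z_n$ at $0$. It therefore has
a smooth inverse $w\mapsto t(w)$ on a neighbourhood $W$ of $0$, and there
\[
w=\prod_{k=1}^n g_k\,\big(t_k(w)\,b_k\big)\,g_k^{-1}.
\]
It remains to write each $g_k$ and $g_k^{-1}$ as a fixed product of elements of
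$H_1$.
\end{proof}

\section{Second order differentiability}\label{S4}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{From the expansion to the gradient.}
Assume \eqref{exp}, with $P=P_x$ written as in \eqref{P}, and set
$f(w)=u(xw)-P(w)$. Then $c=u(x)$, and \eqref{norm} gives
$u(xw)=u(x)+\lan p,w\ran+O(\|w\|^2)$. So $u$ is h-differentiable at $x$ and
$\nabla_Hu(x)=p$.

Fix $\ep\in(0,1)$. Take $w\ne0$ small, $\xi\in\partial_Hu(xw)$, and $h\in H_1$
with $|h|=\ep\|w\|$. All points of $w\cdot[0,h]$ have homogeneous norm at most
$(1+\kappa)\|w\|$. Hence $xw\cdot[0,h]\subset\Omega$, and
$f(wh)-f(w)=o(\|w\|^2)$ uniformly in $h$. By \eqref{sub} and \eqref{Pwh},
\begin{align*}
\lan\xi-p-A_Pw,h\ran&\le\tfrac12\lan Sh,h\ran+f(wh)-f(w)\\
&\le\tfrac12|S|\,\ep^2\|w\|^2+o(\|w\|^2),
\end{align*}
where $|S|$ is the operator norm. Maximizing over $h$ and dividing by
$\ep\|w\|^2$, we get
\[
\frac{|\xi-p-A_Pw|}{\|w\|}\le\tfrac12|S|\,\ep+o(1)\qquad\text{as }w\to0,
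\]
uniformly in $\xi$. As $\ep$ is arbitrary,
\begin{equation}\label{incl}
|\xi-p-A_Pw|=o(\|w\|)\qquad\text{uniformly in }\xi\in\partial_Hu(xw).
\end{equation}
The choice $\xi=\nabla_Hu(xw)$ gives \eqref{dif} with $A_x=A_P$.

\medskip
\emph{From the gradient to the expansion.}
Assume \eqref{dif}, put $p=\nabla_Hu(x)$ and $A=A_x$, and consider
\[
u_\tau(w)=\frac{u(x\delta_\tau w)-u(x)-\tau\lan p,w\ran}{\tau^2}.
\]
Let $W$ and $h_1,\dots,h_N$ be given by Lemma~\ref{factor}. Choose $\rho>0$ such
that the compact set $K=\{\|w\|\le\rho\}$ lies in $W$. Choose $R$ larger than
the maxima on $K$ of $\sum_s\|h_s\|$ and $\sum_s|h_s|$. For small $\tau>0$, the
function $u_\tau$ is h-convex on $B_R$. For almost every $w\in B_R$, hence on a
dense subset, it is h-differentiable and
\[
|\nabla_Hu_\tau(w)-Aw|
=\frac{|\nabla_Hu(x\delta_\tau w)-p-A\delta_\tau w|}{\tau}
\le R\,\omega(\tau R).
\]

Let $w\in K$. The successive horizontal segments with increments
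$h_1(w),\dots,h_N(w)$ join $0$ to $w$ inside $B_R$. We apply
Lemma~\ref{segment} to $u_\tau$ on each of them and add the results. Since
$u_\tau(0)=0$ and $A(h_1\cdots h_{s-1})=\sum_{k<s}Ah_k$, we obtain
\begin{equation}\label{conv}
|u_\tau(w)-\phi(w)|\le R^2\omega(\tau R)\qquad\text{for all }w\in K,
\end{equation}
where
\[
\phi(w)=\sum_{k<s}\lan Ah_k(w),h_s(w)\ran
+\tfrac12\sum_s\lan Ah_s(w),h_s(w)\ran .
\]
The function $\phi$ is smooth on $W$ and does not depend on $\tau$.

Letting $\tau\to0^+$ in the identity
$u_\tau(\delta_\lambda w)=\lambda^2u_{\lambda\tau}(w)$, we find
\[
\phi(\lambda\pi_1w+\lambda^2\pi_2w+\cdots)=\lambda^2\phi(w),
\qquad w\in K,\quad 0<\lambda\le1 .
\]
Two differentiations at $\lambda=0$ show that $\phi$ agrees on $K$ with
\[
Q(w)=D\phi(0)(\pi_2w)+\tfrac12D^2\phi(0)(\pi_1w,\pi_1w),
\]
where $D$ is the Euclidean differential. This is a polynomial satisfying
$Q\circ\delta_\tau=\tau^2Q$. Finally, write a small $w\ne0$ as $\delta_\tau z$,
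with $\|z\|=\rho$ and $\tau=\|w\|/\rho$. By \eqref{conv},
\begin{align*}
|u(xw)-u(x)-\lan p,w\ran-Q(w)|&=\tau^2\,|u_\tau(z)-\phi(z)|\\
&\le R^2\tau^2\omega(\tau R)=o(\|w\|^2).
\end{align*}
This is \eqref{exp}, and the equivalence is proved.

\medskip
\emph{The formulas.}
Write again $P=P_x$ as in \eqref{P}. We already know that $c=u(x)$,
$p=\nabla_Hu(x)$ and $S=\nabla_H^2P$. For $m_1<l\le m_2$ we have
$\|te_l\|^2\le\kappa^2|t|$, so \eqref{exp} gives
\[
u(x(te_l))=u(x)+tq_l+o(|t|).
\]
Thus $X_lu(x)$ exists and equals $q_l$, which proves (1) and (2).

The first part of the proof shows that \eqref{dif} holds with $A_P$. Therefore
the essential supremum of $|(A_x-A_P)w|/\|w\|$ on $B_r$ tends to $0$ with $r$.
This quotient is continuous for $w\ne0$ and invariant under dilations, so it
vanishes and $A_x=A_P$. The two identities in (3) are now \eqref{XXP}. Lastly,
for $h\in H_1$ and small $t$, h-convexity gives
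\[
0\le u(x(th))+u(x(-th))-2u(x)=t^2\lan Sh,h\ran+o(t^2).
\]
Hence $\nabla_H^2P=S$ is nonnegative.
\end{proof}

We close with two by-products of the argument.

\begin{rem}
The second part of the proof works for any vector $p\in H_1$ in place of
$\nabla_Hu(x)$ in \eqref{dif}, with no assumption of h-differentiability at $x$.
Together with \eqref{incl}, this shows that an h-convex $u$ is twice
h-differentiable at $x$ if and only if, for some $p\in H_1$ and some h-linear
$A$, we have $\xi=p+Aw+o(\|w\|)$ uniformly in $\xi\in\partial_Hu(xw)$. In that
case $p=\nabla_Hu(x)$. This is \cite[Lemma 1.1]{MS}, which here is a consequence
of the proof and not a step in it.
\end{rem}

\begin{rem}
Twice h-differentiability implies \eqref{exp} for every locally Lipschitz
function, h-convex or not. Indeed, convexity entered this implication only
through Lemma~\ref{segment}. Suppose that $v$ is locally Lipschitz on $U$, and
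that it is h-differentiable with $|\nabla_Hv-A|\le\ep$ outside a Borel null set
$Z$. Fix $h\in H_1$. Right translations preserve null sets, so by Fubini's
theorem almost every $y$ satisfies $y(th)\notin Z$ for almost every $t$. For
such $y$ with $y\cdot[0,h]\subset U$, the Lipschitz function $g(t)=v(y(th))$
satisfies \eqref{gprime} almost everywhere, and \eqref{seg} follows. By
continuity, \eqref{seg} extends to all $y$ with $y\cdot[0,h]\subset U$.
\end{rem}

\end{document}
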